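\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\p}{\partial}

\begin{document}
\title[Unbounded gradients for orthotropic systems]{Unbounded gradients for orthotropic and anisotropic double phase systems with exponents arbitrarily close to two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that vector-valued minimizers of $\int\sum_i|D_iu|^p$ need not be locally Lipschitz continuous, for every $p>1$ which is not an even integer. This includes all $p<2$ and exponents arbitrarily close to $2$. The target is $\R^{50}$, and the dimension of the domain depends on $p$. As a consequence, anisotropic double phase systems with constant coefficients have bounded solutions with unbounded gradient, however small the gap $q-p$ is.
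\end{abstract}
\maketitle

\section{\bf Introduction}
This paper concerns the boundedness of the gradient for the orthotropic system
\begin{equation}\label{ortho}
\sum_{i=1}^nD_i\left(|D_iu|^{p-2}D_iu\right)=0
\end{equation}
and for the anisotropic double phase system
\begin{equation}\label{dp}
u_t-\operatorname{div}\left(|Du|^{p-2}Du\right)-a\sum_{i=1}^nD_i\left(|D_iu|^{q-2}D_iu\right)=0 .
\end{equation}
Here $u$ takes values in $\R^N$, $|\cdot|$ is the Euclidean norm, $1<p<q$, and $a>0$ is a constant. We show that both systems have solutions which are not Lipschitz continuous.

Regularity under $(p,q)$-growth usually requires a bound on $q-p$, see \cite{Gia,Mar,CM} and, for parabolic equations, \cite{BDM}. Two model structures are known to need no such bound. The first is the radial structure of Uhlenbeck \cite{Uhl} and DiBenedetto and Friedman \cite{DF}. Oh \cite{Oh} recently obtained gradient bounds, for all $2\le p<q$ and all $N$, for the system
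$$
u_t=\operatorname{div}\left(|Du|^{p-2}Du+a(t)|Du|^{q-2}Du\right)
$$
with bounded measurable $a\geq0$ and $Du\in L^q$. His proof combines the radial structure with invariance under spatial translations.

The second is the orthotropic structure, for $N=1$. After the work of Ural'tseva and Urdaletova \cite{UU}, Bousquet, Brasco, Leone and Verde proved Lipschitz continuity for \eqref{ortho} with $p\ge2$ and for its parabolic version \cite{BBLV,BBLV2}. Bounded minimizers of $\int\sum_i|D_iu|^{p_i}$ are Lipschitz for arbitrary $p_i\geq2$ by \cite{BB}, and for arbitrary $p_i\in(1,2]$ by \cite{BBL}. See \cite{LOS} for general growth and \cite{C1a,C1b} for recent results on the continuity of the gradient.

It is natural to ask whether this second theory also extends to systems. Each term in \eqref{ortho} is radial in its own variable, and all components of $u$ solve the same linear equation. Partial regularity and local boundedness are known for related anisotropic systems \cite{AF,ACM}. The singular minimizers of Ne\v cas \cite{Nec}, \v Sver\'ak and Yan \cite{SY}, and Mooney and Savin \cite{MS} do not decide the question, since their integrands are built to fit a given map, whereas \eqref{ortho} is prescribed.

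\begin{definition}
A map $u\in W^{1,p}_{\rm loc}$ is a weak solution to \eqref{ortho} if the system holds in the sense of distributions. By convexity, this means that $u$ is a local minimizer of $\int\sum_i|D_iu|^p\,dx$. Weak solutions to \eqref{dp} are defined in the same way, with $u\in C(0,T;L^2)\cap L^q(0,T;W^{1,q})$.
\end{definition}

Our main result answers the question in the negative.

\begin{theorem}\label{main}
Suppose that $p\in(1,\infty)$ is not an even integer. There are $n_0$ and $\delta_0\in(0,1)$, depending only on $p$, with the following property. For $n\ge n_0$, $N\ge50$ and $0<\delta<\delta_0$, there are a proper subspace $Z\subset\R^n$ and a continuous weak solution $u:\R^n\to\R^N$ to \eqref{ortho}, smooth outside $Z$, such that
\begin{equation}\label{rate}
C^{-1}\operatorname{dist}(x,Z)^{-\delta}\le|Du(x)|\le C\operatorname{dist}(x,Z)^{-\delta}
\end{equation}
for some $C\geq1$. In particular $u$ is not locally Lipschitz, and $u\notin W^{1,s}_{\rm loc}$ for $s\ge n/\delta$.
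\end{theorem}

The singularity survives the addition of a radial phase of lower growth.

\begin{theorem}\label{second}
Let $1<p<q$ and $a>0$, and suppose that $q$ is not an even integer. For $n\ge n_0(q)$ and $N\geq50$, the system \eqref{dp} has a bounded time-independent weak solution $u\in W^{1,q}(B_1,\R^N)$ whose gradient is unbounded near the origin.
\end{theorem}

\begin{remark}
For $p=2$, solutions to \eqref{ortho} are harmonic. By Theorem \ref{main}, this is the only exponent in $(1,4)$ for which Lipschitz regularity holds in all dimensions. Theorem \ref{second} covers $\int|Du|^2+\sum_i|D_iu|^q$ with $q$ arbitrarily close to $2$. Thus, if the second phase in \cite{Oh} is made orthotropic, no gap condition $q<p+c(n,p)$ with a positive $c$ independent of $n$ can restore the gradient bound. Our method does not cover the exponents $4,6,8,\dots$, and it gives no useful value for $n_0$.
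\end{remark}

The proof has three parts. If $U:\R^d\to\R^N$ solves
\begin{equation}\label{dir}
\sum_{i=1}^n\p_{b_i}\left(|\p_{b_i}U|^{p-2}\p_{b_i}U\right)=0
\end{equation}
for some vectors $b_i$ spanning $\R^d$, then $U(\sum_ix_ib_i)$ solves \eqref{ortho}. We may therefore choose the directions and their weights. Near a large linear map, \eqref{dir} reduces to a constant coefficient operator plus a positive mixture of terms with energy $|\zeta+\p_\xi v|^p$. For non-even $p$, these mixtures can produce any sufficiently small smooth modification of the integrand in a given direction.

The first part makes a small modification sufficient. For functions of $(|x_1|^2-|x_2|^2)/\sqrt m$ on $\R^m\times\R^m$, the operator $\Delta_{x_1}-\Delta_{x_2}$ is $\sqrt m$ times larger than the Laplacian. This amplification yields a nonlinear solution of the reduced system which is homogeneous of degree one. In the second part we adjust the weights until the linearization with respect to the solution and the parameters is surjective. In the third part, surjectivity allows us to return to \eqref{dir} and to lower the degree to $1-\delta$.

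Several ingredients have precedents. Shaping an integrand near the image of a gradient is the method of \cite{SY,MS}. That singular systems exist close to the Laplacian in high dimensions is known from the linear theory \cite{Kos}. Lemma \ref{schauder} follows the semigroup approach to dimension-free Schauder estimates \cite{CD}, and Section \ref{s4} uses a transversality argument of the kind in \cite{Uhl2}.

Section \ref{s2} contains the tools. Sections \ref{s3}, \ref{s4} and \ref{s5} carry out the three parts in order.

\section{\bf Preliminaries}\label{s2}
Except in the proof of Theorem \ref{second}, $p>1$ is fixed and is not an even integer. Norms of tensors are Hilbert--Schmidt norms, and $\odot$ denotes the symmetric product. We use the following form of the theorem of Graves \cite{Gra}.

\begin{lemma}\label{graves}
Let $F$ be a $C^1$ map on a ball $B_r(e_0)$ of a Banach space. Let $A$ be a bounded operator with a right inverse $R$ of norm at most $L$. If $\|DF-A\|\le1/(2L)$ on the ball and $\|F(e_0)\|<r/(2L)$, then $F$ has a zero $e$ with $\|e-e_0\|\le2L\|F(e_0)\|$, and $DF(e)$ has a bounded right inverse.
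\end{lemma}
This follows from the contraction principle for $f\mapsto f-F(e_0+Rf)$. We call a zero \emph{regular} if the derivative there has a bounded right inverse. Regular zeros persist under perturbations which are small in $C^1$.

Let $\cH_1$ and $\cH_{-1}$ be the spaces of maps on $\R^d\setminus\{0\}$ which are homogeneous of degrees $1$ and $-1$ and of class $C^{2,1/2}$ and $C^{0,1/2}$, respectively. Let $\cL=\operatorname{div}(\mathbf AD\,\cdot)$, where $\mathbf A$ is smooth, symmetric, positive definite and homogeneous of degree zero. Then $\cL:\cH_1\to\cH_{-1}$ is a strongly elliptic system on the sphere, hence a Fredholm operator of index zero. Its range is the annihilator, for the pairing $\int_{S^{d-1}}f\cdot\varphi$, of the \emph{adjoint solutions}. These are the solutions of $\cL\varphi=0$ which are homogeneous of degree $1-d$. Integration by parts is valid in this pairing, since $\int_{S^{d-1}}\p_\omega g=0$ when $g$ has degree $1-d$. Classical solutions of analytic elliptic systems are analytic \cite{Mor}.

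The next lemma is where we use that $p$ is not even.

\begin{lemma}\label{kernel}
{\rm(a)} There is $k_0=k_0(p)$ such that every $\Phi\in C^{k_0}(\R^{49})$ supported in a fixed ball can be written as
$$
\Phi(\eta)=\frac1p\int|\zeta+\eta|^pf_\Phi(\zeta)\,d\zeta,\qquad|f_\Phi(\zeta)|\le C\|\Phi\|_{C^{k_0}}\langle\zeta\rangle^{-98-p},
$$
where $\langle\zeta\rangle^2=1+|\zeta|^2$ and $f_\Phi$ is linear in $\Phi$.

{\rm(b)} Let $K\subset\R^{50}$ be compact and convex, and let $B$ be an open ball disjoint from $-K$. Every smooth function on $K$ is a limit in $C^5(K)$ of linear combinations of the functions $|\zeta+\cdot|^p$, $\zeta\in B$.
\end{lemma}
\begin{proof}
In $\R^\nu$, the Fourier transform of $|\eta|^p$ equals $c|k|^{-\nu-p}$ away from the origin, where $c$ is a nonzero multiple of $1/\Gamma(-p/2)$. Thus $c\ne0$.

For (a), take a multiple of $(-\Delta)^{(49+p)/2}\Phi$, reflected in the origin, as $f_\Phi$. It has the stated decay, and its moments of order at most $\lfloor p\rfloor+1$ vanish. With the right constant, the two sides of the formula differ by a polynomial. Expanding $|\zeta+\eta|^p$ in $\zeta$ shows that the integral tends to zero as $|\eta|\to\infty$, so this polynomial vanishes.

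For (b), suppose that a distribution supported in $K$ annihilates these functions. By analyticity it annihilates $|\zeta+\cdot|^p$ for all $\zeta\notin-K$. Expansion at infinity gives $P_j(\p)|\zeta|^p=0$ for $\zeta\ne0$, where the coefficients of the homogeneous polynomial $P_j$ are nonzero multiples of the moments of order $j$. Hence $P_j(k)|k|^{-50-p}$ is a polynomial. Since $|k|^{50+p}$ is not a rational function, $P_j=0$. All moments vanish, and the Hahn--Banach theorem applies.
\end{proof}

For a homogeneous tensor field $g$ on $\R^d$, put
$$
\|g\|=\sup_\Sigma|g|+\sup_{X,Y\in\Sigma}\frac{|g(X)-g(Y)|}{|X-Y|^{1/2}},\qquad\Sigma=\{|X|=\sqrt d\}.
$$

\begin{lemma}\label{schauder}
Let $d\geq8$, $g\in\cH_{-1}$ and $g_t=e^{t\Delta}g$. Then $|Dg_1(0)|\le C\|g\|$. If $Dg_1(0)=0$, then
$$
w=\Delta^{-1}g:=-\int_0^\infty\left(g_t-g_t(0)\right)dt
$$
belongs to $\cH_1$, solves $\Delta w=g$, and satisfies $\|D^2w\|\le C\|g\|$ and $\|Dw\|\le C\log d\,\|g\|$. The constant $C$ does not depend on $d$.
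\end{lemma}
\begin{proof}
Let $\|g\|=1$, let $G$ be a standard Gaussian vector, and put $Y=X+\sqrt{2t}\,G$. By Bessel's inequality for Hermite polynomials,
$$
|D^jg_t(X)|\le C_jt^{-j/2}(\operatorname{Var}g(Y))^{1/2},\qquad j\geq1.
$$
For $s=2,4$, the function $|Y|^{-s}$ is superharmonic and radially decreasing. Hence $\E(|Y|/\sqrt d)^{-s}$ is at most $Ct^{-s/2}$ for all $X$, and at most $1$ for $X\in\Sigma$. This gives $|D^jg_t|\le Ct^{-(j+1)/2}$ everywhere.

For $t\le1$, approximate each component of $g$ on $\Sigma$ within $Ct^{1/4}$ by a function with Lipschitz constant $Ct^{-1/4}$, and extend it homogeneously. The Gaussian Poincar\'e inequality gives $\operatorname{Var}g(Y)\le Ct^{1/2}$ for $X\in\Sigma$. Therefore
$$
|D^jg_t|\le Ct^{-j/2}\min\{t^{1/4},t^{-1/2}\}\quad\text{on }\Sigma .
$$
Integration in $t$ bounds $D^2w$. For the H\"older seminorm at two points at distance $r$, use $j=2$ for $t<r^2$ and $j=3$ for $t>r^2$. By homogeneity $Dg_t(0)=0$ for all $t$, so also $|Dg_t(X)|\le C|X|t^{-3/2}$. Using this for $t>d$ gives the bound for $Dw$ and the convergence of the integral. Homogeneity and the equation follow from the formula.
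\end{proof}

\section{\bf A homogeneous solution of the reduced system}\label{s3}
Let $m$ be large and $d=2m+56$. We write $X=(x,z)\in\R^d$ with
$$
x=(x_0,x_1,x_2)\in\R^6\times\R^m\times\R^m,\qquad z=(z',z'')\in\R^{48}\times\R^2 .
$$
A function is \emph{invariant} if it is unchanged by orthogonal transformations of $x_1$, of $x_2$ and of $z'$. We put $r_1=|x_1|$, $r_2=|x_2|$, $r_3=|z'|$ and $v_{(i)}=\p v/\p(r_i^2)$, and
$$
\pi(X)=(x_0,z'',y,\tau,\sigma),\qquad y=\frac{r_1^2-r_2^2}{4\sqrt m},\quad\tau=\frac{r_1^2+r_2^2}{4m},\quad\sigma=r_3^2 .
$$
For $1\le\beta\le50$, let $E_\beta=\{X:z_j=0\text{ for }j>\beta\}$. Let $I_\beta$ and $I_x$ be the projections onto $E_\beta$ and onto the $x$-space.

Let $a=(a_\beta)$ be a family of symmetric matrices, with $a_\beta$ supported on $E_\beta$. Let $k$ be a strictly upper triangular $50\times50$ matrix, $\mu$ a finite positive measure on pairs $(\xi,\zeta)\in\R^{2m+6}\times\R^{50}$, and $\psi$ a positive weight. For $v\in\cH_1$ with values in $\R^{50}$, put $\tilde v=v+kz\log|X|$. The \emph{reduced system} is $\cF=0$, where
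\begin{equation}\label{red}
\begin{aligned}
\cF(v,k,a,\psi)&=\mathcal Q_a\tilde v+\int\p_\xi\left(|\zeta+\p_\xi\tilde v|^{p-2}(\zeta+\p_\xi\tilde v)\right)\psi\,d\mu,\\
(\mathcal Q_av)^\alpha&=\Big(\sum_\beta a_\beta+(p-2)a_\alpha\Big):D^2v^\alpha .
\end{aligned}
\end{equation}
Since $\p_\xi$ involves only $x$, the expression $\cF$ is homogeneous of degree $-1$. We define $a^\theta$ by
$$
a^\theta_\beta=\theta I_x\ \ (\beta\le47),\qquad a^\theta_\beta=\theta I_\beta\ \ (\beta=48,49),\qquad a^\theta_{50}=I .
$$

\begin{proposition}\label{base}
There are $m$, $\theta>0$, a measure $\mu$ and an invariant $v\in\cH_1$ with $v^1=0$ and $\cF(v,0,a^\theta,1)=0$. The measure $\mu$ has compact support and is invariant under $O(m)\times O(m)$. Its support lies in $\{|\zeta^1|\ge\theta\}$ and contains $\{|\xi|\le2\}\times B_1(2e_1)$. Moreover, $v$ has the following properties.
\begin{enumerate}
\item[(P1)] There is a ball $O\Subset\{\tau=1,\sigma>0,|y|<\sqrt m\}$ in the coordinates $(x_0,z'',y,\sigma)\in\R^{10}$ such that the following holds at every $P\in\overline O$. The map $\xi\odot\eta\mapsto\p_\eta\p_\xi v$ is injective on $\R^6\odot\R^{10}$, and its image contains neither $v_{(1)}$ nor $v_{(2)}$. For each unit vector $\xi\in\R^6$, the map $\p_\xi v$ takes the value $\p_\xi v(P)$ only on the cone over $\pi^{-1}(P)$.
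\item[(P2)] Let $X_0$ be the point with $x_0=e_1$ and all other coordinates zero. The vectors $v_{(1)},v_{(2)},v_{(3)}$ are independent at $X_0$. The map $b\mapsto\p_bv(X_0)-\p_bv(-X_0)$ is injective on the space $\R^8$ of the variables $(x_0,z'')$.
\item[(P3)] For $\alpha\geq2$, the six components of $D_{x_0}v^\alpha_{(3)}$ are linearly independent functions, and $v^\alpha_{(3)(i)}\not\equiv0$ for $i=1,2,3$.
\end{enumerate}
\end{proposition}

Properties (P1)--(P3) are stable under small invariant perturbations in $C^2(S^{d-1})$. Until the last step of the proof we omit the first component, so that maps take values in $\R^{49}$. For $\theta=0$ we then have $\mathcal Q_a=\mathsf D\Delta$ with $\mathsf D=\operatorname{diag}(1,\dots,1,p-1)$.

A \emph{model function} is a function of $(x_0,z'',y,\tau,\sigma)\in\R^{11}\setminus\{0\}$ which is homogeneous for the dilations with weight $1$ on $x_0,z''$ and weight $2$ on $y,\tau,\sigma$. Let $E$ be the generator of these dilations, and put
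$$
\varrho^4=(|x_0|^2+|z''|^2)^2+y^2+\tau^2+\sigma^2,\qquad Q=\{\varrho=1\}.
$$
Norms of model functions are taken on $Q$. With $\Delta_i=\Delta_{x_i}$, the chain rule gives
\begin{equation}\label{chain}
\begin{aligned}
\Delta(V\circ\pi)&=\cM V+m^{-1}(2yV_{y\tau}+\tau V_{\tau\tau}),\\
m^{-1/2}(\Delta_1-\Delta_2)(V\circ\pi)&=V_y+m^{-1}(yV_{yy}+2\tau V_{y\tau})+m^{-2}yV_{\tau\tau},
\end{aligned}
\end{equation}
where
$$
\cM=\p_\tau+\tau\p_y^2+\Delta_{x_0}+\Delta_{z''}+4\sigma\p_\sigma^2+96\p_\sigma .
$$
On $\Sigma$ we have $\varrho\ge c$, and $|Dy|$, $|D\tau|$, $|D^2y|$, $|D^2\tau|$ are bounded independently of $m$. Hence, uniformly in $m$,
\begin{equation}\label{model}
\|h\circ\pi\|\le C\|h\|_{C^1},\qquad\|D(V\circ\pi)\|+\|D^2(V\circ\pi)\|\le C\|V\|_{C^3}
\end{equation}
for model functions $h$ of degree $-1$ or $0$ and $V$ of degree $1$.

Let $\Pi$ be a subspace of the $x_0$-space with $E(P)\notin\Pi$. For $V$ of degree one, we have $\p_E\p_\xi V=0$ for $\xi\in\Pi$. We call $V$ \emph{$\Pi$-free at $P$} if $D^2V(P)$ is injective on $\Pi\odot(\R^{11}/\R E(P))$ and its image does not contain $V_y(P)$. Let $\Pi_1=\operatorname{span}(e_1,e_2)$ and $\Pi_2=\operatorname{span}(e_3,e_4)$. Let $P_*$ be the point with $\tau=\sigma=1$ and all other coordinates zero.

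\begin{lemma}\label{generic}
There is a smooth model function $V$ of degree one, with values in $\R^{49}$, such that $\cM V$ vanishes to infinite order on $\{\tau=0\}$ and the following hold.
\begin{enumerate}
\item[(i)] For every unit vector $\xi\in\R^6$, the map $\p_\xi V$ is injective on $Q$.
\item[(ii)] $V$ is $\Pi_j$-free on $Q\setminus\Pi_j$ for $j=1,2$, and $\R^6$-free at $P_*$.
\item[(iii)] The vectors $V_y,V_\tau,V_\sigma$ are independent at $\pi(X_0)$, and the map $b\mapsto\p_bV(\pi(X_0))-\p_bV(\pi(-X_0))$ is injective on $\R^8$.
\item[(iv)] For each component of $V$, the derivatives $V_{\sigma y}$ and $V_{\sigma\sigma}$ are nonzero at $P_*$, and the six components of $D_{x_0}V_\sigma$ are independent functions on $\{\tau=1,\sigma>0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal V$ be the Fr\'echet space of scalar model functions of degree one with the stated vanishing property. Its elements are unrestricted away from $\{\tau=0\}$. By Borel's lemma their restrictions to $\{\tau=0\}$ are also arbitrary, the derivatives in $\tau$ being determined by $\cM$.

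Each failure of (i)--(iii) means that one linear functional vanishes on all $49$ components. These functionals are nonzero on $\mathcal V$. Indeed, the Euler relations among second derivatives have symbols $E\odot c$, and such a symbol lies in $\Pi\odot\R^{11}$ only for $c\in\Pi$. On $\{\tau=0\}$, the derivatives $V_\tau$ and $\p_\xi V_\tau$, for $\xi\in\Pi_j\setminus\{0\}$, are tangential derivatives of orders two and three. Their symbols do not vanish identically on $E^\perp$, so they are independent of the lower order derivatives which occur with them.

Up to scalars, the functionals are parametrized by manifolds of dimension $25$ in (i), $29$ and $45$ in (ii), and at most $7$ in (iii). For a compact set of parameters, choose a finite-dimensional subspace of $\mathcal V$ on which none of the functionals vanishes. Since all dimensions are less than $49$, Sard's theorem shows that an open dense set of $V\in\mathcal V^{49}$ avoids failure on this compact set. Condition (iv) is also open and dense. Baire's theorem completes the proof.
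\end{proof}

We fix $V$, and put $h_0=-\mathsf D\cM V$. Let $\Xi$ consist of the six vectors $e_1,e_2,e_1+e_2,e_3,e_4,e_3+e_4$.

\begin{lemma}\label{flex}
There are linear maps $h\mapsto\Phi_\xi[h]$, $\xi\in\Xi$, from model functions of degree $-1$ to scalar functions supported in a fixed ball of $\R^{49}$. They are bounded in every $C^j$ and satisfy
\begin{equation}\label{flexeq}
\sum_{\xi\in\Xi}D^2\Phi_\xi[h](\p_\xi V)\,V_y=h .
\end{equation}
For every $j$, the function $D^j\Phi_\xi[h_0](\p_\xi V)$ vanishes to infinite order on $\{\tau=0\}$.
\end{lemma}
\begin{proof}
By a partition of unity, we may assume that $h$ is supported in a fixed compact subset of $Q\setminus\Pi_1$. We then use only the first three vectors of $\Xi$. By (i) and (ii), the map $\p_\xi V$ embeds a neighborhood of this set, and its image of the set stays away from the image of the complement of the neighborhood.

Let $\mathsf P_\xi$ be the projection onto the normal space. The three tangent spaces intersect in $\{0\}$, since no nonzero quadratic form is divisible by three pairwise independent linear forms. Thus $\sum\mathsf P_\xi$ is invertible. Put $\nu_\xi=\mathsf P_\xi(\sum\mathsf P_{\xi'})^{-1}h$ and $n_\xi=\mathsf P_\xi V_y$, which is nonzero by (ii). The symmetric matrix
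$$
S_\xi=\frac{\nu_\xi\otimes n_\xi+n_\xi\otimes\nu_\xi}{|n_\xi|^2}-\frac{\nu_\xi\cdot n_\xi}{|n_\xi|^4}\,n_\xi\otimes n_\xi
$$
acts on the normal space and satisfies $S_\xi V_y=\nu_\xi$. In a thin tubular neighborhood, define
$$
\Phi_\xi(\p_\xi V(P)+\nu)=\tfrac12\chi(\nu)\,S_\xi(P)\nu\cdot\nu
$$
for normal vectors $\nu$, where $\chi$ is a cutoff function equal to one near zero. Then $D^2\Phi_\xi(\p_\xi V)=S_\xi$, and the assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{base}]
The letter $L$ stands for any quantity bounded by a fixed power of $\log m$. We put $\kappa=m^{-1/6}$.

\emph{Step 1: the integrand.} Let $h$ range over the unit ball of $C^{k_1}$ centered at $h_0$, where $k_1=\max\{k_0,10\}$. Put
$$
\Phi_0(\eta)=\frac Mp\int|\zeta+\eta|^p\langle\zeta\rangle^{-98-p}\,d\zeta,\qquad\Psi_{\xi,1}=\Phi_0+\Phi_\xi[h],\qquad\Psi_{\xi,2}=\Phi_0-\Phi_\xi[h].
$$
The function $\Phi_0$ is smooth, and its derivatives have polynomial growth. By Lemma \ref{kernel}(a), we can fix $M$, independent of $m$, so that every $\Psi_{\xi,i}$ is a positive mixture of the functions $|\zeta+\cdot|^p$.

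Let $G_i$ be a standard Gaussian vector in the $x_i$-space, and write $\omega=\xi+\kappa G_i$. For invariant $g\in\cH_{-1}$ with $Dg_1(0)=0$ and $\|g\|\le1$, put $v=V\circ\pi+\Delta^{-1}g$ and
$$
\cG(g,h)=\mathsf D\Delta v+\kappa\sum_{\xi\in\Xi}\sum_{i=1}^2\E\left[D^2\Psi_{\xi,i}(\p_\omega v)\,\p_\omega^2v\right].
$$
This expression is invariant, and it has the form \eqref{red} with a positive measure. Adding and subtracting terms gives $\cG=\cG_0+\mathcal R$, where
\begin{align*}
\cG_0&=\mathsf D\Delta v+\kappa^3\sum_\xi D^2\Phi_\xi[h](\p_\xi v)(\Delta_1-\Delta_2)v,\\
\mathcal R&=\kappa^3\sum_\xi D^2\Phi_0(\p_\xi v)(\Delta_1+\Delta_2)v\\
&\quad+\sum_{\xi,i}\E\left[D^2\Psi_{\xi,i}(\p_\omega v)-D^2\Psi_{\xi,i}(\p_\xi v)\right]\kappa^3\Delta_iv\\
&\quad+\kappa\sum_{\xi,i}\E\left[D^2\Psi_{\xi,i}(\p_\omega v)\left(\p_\omega^2v-\kappa^2\Delta_iv\right)\right].
\end{align*}
By Lemma \ref{schauder}, \eqref{chain} and \eqref{model}, we have $\|Dv\|\le L$ and $\|D^2v\|+\|\Delta v\|\le C$. Since $\kappa^3=m^{-1/2}$, it follows that $\|\kappa^3\Delta_iv\|\le C$. Also $\|(\Delta_1+\Delta_2)v\|\le C$, because only $56$ further variables occur in $\Delta$.

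The Gaussian moments of $\p_{G_i}v$ and of $\p_\omega^2v-\kappa^2\Delta_iv$ are bounded by those powers of $|Dv|$ and $|D^2v|$ given by homogeneity, with constants independent of $m$. The same holds for increments in $X$, and for variations of $v$. The mean value theorem therefore shows that
\begin{equation}\label{bounds}
\cG_0\text{ and }\kappa^{-1}\mathcal R\text{ are bounded by }L,\text{ with two derivatives in }(g,h).
\end{equation}

\emph{Step 2: an approximate solution.} By \eqref{chain} and \eqref{flexeq},
$$
\cG(0,h)=(h-h_0)\circ\pi+O(\kappa L).
$$
For smooth $h$ this expansion continues to every order. To see this, expand $D^2\Psi_{\xi,i}(\p_\xi v+\kappa\p_{G_i}v)$ in $\kappa$ and evaluate the Gaussian moments. Only contractions of $x_i$-derivatives of $V\circ\pi$ occur. With the upper sign for $i=1$, we have
$$
|D_{x_i}y|^2=\tfrac12(\tau\pm\kappa^3y),\qquad D_{x_i}\tau=\pm\kappa^3D_{x_i}y,\qquad D_{x_i}^2y=\pm\tfrac12\kappa^3I .
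$$
So all contractions are model functions with coefficients which are Laurent polynomials in $\kappa$. For every $J$ we obtain
$$
\cG(0,h)=\Big(h-h_0+\sum_{j=1}^J\kappa^jR_j(h)\Big)\circ\pi+O(\kappa^{J+1}).
$$
Here the $R_j$ are affine maps on smooth model functions of degree $-1$ and do not depend on $m$. The remainder is uniform for $h$ bounded in $C^\infty$. Choosing $h_1,\dots,h_{60}$ successively, we find $h_*=h_0+\sum\kappa^jh_j$ with $\|\cG(0,h_*)\|\le Cm^{-10}$.

\emph{Step 3: a right inverse.} Let $w=\Delta^{-1}g$. By \eqref{chain} and \eqref{flexeq},
$$
D\cG_0(0,h_0)(g,\dot h)=\mathsf Dg+Kg+\dot h\circ\pi+O(m^{-1}L)\left(\|g\|+\|\dot h\|_{C^{k_1}}\right),
$$
where, with $\Phi_\xi=\Phi_\xi[h_0]$,
$$
Kg=\sum_\xi D^3\Phi_\xi(\p_\xi V)[\p_\xi w,V_y]+\kappa^3D^2\Phi_\xi(\p_\xi V)(\Delta_1-\Delta_2)w .
$$
We claim that there is a linear map $H$, with values in model functions, such that
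\begin{equation}\label{H}
\|Hg\|_{C^{k_1}}\le L\|g\|,\qquad\|Kg-(Hg)\circ\pi\|\le o(1)\|g\|\quad\text{as }m\to\infty .
\end{equation}

Let $\|g\|=1$ and $b=1/\log m$. Let $\chi\geq0$ be smooth, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. The coefficients of $K$ vanish to infinite order on $\{\tau=0\}$. Hence multiplying them by $\chi(\tau/(b\varrho^2))$ changes $Kg$ by $O(b^2\log m)=o(1)$.

The function which remains is determined by its values on $\{\tau=1\}$. There it is supported in a ball of radius $L$ in the variables $(x_0,z,y)$. On this ball $r_i^2=2m(1+o(1))$ and $\p r_i/\p y=O(1)$. In the identity
$$
\kappa^3\Delta_iw=\kappa^3w_{r_ir_i}+\frac{m-1}{\sqrt m\,r_i}\,w_{r_i},
$$
the first term therefore contributes $O(\kappa^3L)$. The second term and $\p_\xi w$ have Lipschitz norm at most $L$ in $(x_0,z,y)$, by Lemma \ref{schauder}.

Thus, up to $o(1)$, the function $Kg$ has Lipschitz norm at most $L$ in these $57$ variables. Mollify it with a radial kernel, at a scale equal to a large negative power of $\log m$. The error tends to zero in $\|\cdot\|$, and each fixed derivative of the result is bounded by $L$. The result is radial in $z'$, hence a smooth function of $\sigma\ge0$. Extend it linearly to $\sigma<0$, with compact support, and then by homogeneity. This proves \eqref{H}.

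The condition $Dg_1(0)=0$ concerns only the eight directions $(x_0,z'')$, by invariance. For each of these coordinates $X_j$, consider the model function $X_j\tau^{-1}\chi(\tau/\varrho^2)$. The gradient at the origin of its heat extension at time one is $c_me_j$. The number $c_m$ has a positive limit, since under the heat kernel $\tau\to1$ and $y$ becomes Gaussian. Every invariant $f\in\cH_{-1}$ can therefore be written linearly as
$$
f=\mathsf Dg+h'\circ\pi,\qquad Dg_1(0)=0,\qquad\|g\|+\|h'\|_{C^{k_1}}\le C\|f\| .
$$
By \eqref{H}, the map $f\mapsto(g,h'-Hg)$ is a right inverse of $D\cG_0(0,h_0)$ up to an error of norm $o(1)$. A Neumann series gives an exact right inverse of norm at most $L$.

\emph{Step 4: the solution.} By \eqref{bounds}, we can apply Lemma \ref{graves} on the ball of radius $m^{-9}$ about $(0,h_*)$, with $A=D\cG_0(0,h_0)$. For large $m$ it gives a regular zero of $\cG$ with $\|g\|\le m^{-9}$. The first two derivatives of $v-V\circ\pi$ are then $O(m^{-8})$ on the unit sphere. Moreover,
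$$
(V\circ\pi)_{(i)}=\pm\frac{V_y}{4\sqrt m}+\frac{V_\tau}{4m}\quad(i=1,2),\qquad(V\circ\pi)_{(3)}=V_\sigma .
$$
Hence (P1) follows from (i) and (ii), for a small ball $O$ about $P_*$. Properties (P2) and (P3) follow from (iii) and (iv).

Now fix $m$ and restore the component $v^1=0$. We make four changes to the system.
\begin{itemize}
\item Restrict the measure to a large ball.
\item Replace each $\zeta\in\R^{49}$ by the two points $(\pm\theta,\zeta)$, with equal masses.
\item Add $\theta$ times Lebesgue measure on $\{|\xi|\le2\}\times(B_1(2e_1)\cup B_1(-2e_1))$.
\item Replace $a^0$ by $a^\theta$.
\end{itemize}
The first equation holds by symmetry in $\zeta^1$. The derivatives of $|\eta|^p$ of order at most five are locally integrable in $\R^{49}$, and the densities in Step 1 are bounded by $C\langle\zeta\rangle^{-98-p}$. So, for a large ball and small $\theta$, the integrand for the other equations changes arbitrarily little in $C^5_{\rm loc}$, uniformly in $h$. The regular zero persists, and so do (P1)--(P3).
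\end{proof}

\section{\bf Surjectivity of the linearization}\label{s4}
We fix the data of Proposition \ref{base} and denote its solution by $v_*$. The weight $\psi$ now ranges over the Lipschitz functions on $\operatorname{supp}\mu$ which are close to $1$. We allow $k_{\alpha j}\ne0$ only for $\alpha<j\le48$. We allow $a=a^\theta+\dot a$, where $\dot a_1=0$ and each $\dot a_\beta$ is supported on $E_\beta$. The only nonzero entries of $\dot a_\beta$ are those coupling $x$ with $z'$ and, for $\beta\ge48$, a trace-free block in the variables $z'$.

Near $(v_*,0,a^\theta,1)$ we have $|\zeta^1+\p_\xi\tilde v^1|\ge\theta/2$ on $\operatorname{supp}\mu$. Hence $\cF$ is a smooth map into $\cH_{-1}$, and its integrand is analytic.

\begin{proposition}\label{onto}
Arbitrarily close to $(v_*,0,a^\theta,1)$, there is a regular zero of $\cF$ of the form $(v,0,a^\theta,\psi)$.
\end{proposition}

Let $\mathcal S$ be the set of invariant pairs $(v,\psi)$ in a small neighborhood of $(v_*,1)$ which satisfy $\cF(v,0,a^\theta,\psi)=0$. Each such $v$ is analytic and satisfies (P1)--(P3). Let $\cL=D_v\cF$. By Lemma \ref{kernel}(b), variations of $\psi$ approximate in $C^5$ every variation of the integrand of the form
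\begin{equation}\label{var}
\Phi(\p_\xi v),\qquad\Phi\in C^\infty(\R^{50}),\quad|\xi|\le2 .
\end{equation}
If $\xi$ lies in the $x_0$-space, then by averaging the variations of $\psi$ can be taken invariant.

Choose an orthonormal basis of products $\cY$ of spherical harmonics in $x_1$, $x_2$ and $z'$, of degrees $(j_1,j_2,l)$, with the coordinate functions as harmonics of degree one. A map belongs to the \emph{mode} $\cY$ if it equals $f\cY$ with an invariant \emph{profile} $f$. The operator $\cL$ commutes with the projections onto the modes, and it has index zero on each mode. The profile of a smooth map is $r_1^{j_1}r_2^{j_2}r_3^l$ times a smooth function of $x_0$, $z''$ and the $r_i^2$.

For $P\in O$ and $\xi\in\R^6\setminus\{0\}$, let $T_\xi(P)$ be the image of the differential of $\p_\xi v$ at $P$. A profile $f$ is \emph{tangential} if $\p_\xi f(P)\in T_\xi(P)$ for all such $P$ and $\xi$.

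\begin{lemma}\label{tangential}
{\rm(a)} An adjoint solution which belongs to a mode and has a tangential profile is zero.

{\rm(b)} Fix a mode with $l\geq1$. Suppose that $w\in\cH_1$ is analytic, that $w$ and $kz$ belong to this mode, and that $w+kz\log|X|$ has a tangential profile. Then $k=0$, and $w$ lies in a fixed space of dimension at most $64$, $3$ or $0$, according as $j_1+j_2+l$ equals $1$, equals $2$, or is at least $3$.
\end{lemma}
\begin{proof}
Let $f$ be an analytic tangential profile. By (P1), at each point $\p_\xi f=\p_{\eta(\xi)}\p_\xi v$ for a unique $\eta(\xi)\in\R^{10}$. For independent $\xi,\xi'$, linearity in $\xi$ gives
$$
\xi\odot\big(\eta(\xi)-\eta(\xi+\xi')\big)+\xi'\odot\big(\eta(\xi')-\eta(\xi+\xi')\big)=0 .
$$
Unique factorization yields $\eta(\xi)-\eta(\xi')\in\R(\xi+\xi')$. Replacing $\xi'$ by $-\xi'$ shows that $\eta$ does not depend on $\xi$.

The symmetry of $\p_\xi\p_{\xi'}f$ now gives $\xi\odot\p_{\xi'}\eta=\xi'\odot\p_\xi\eta$. Thus $\p_\xi\eta=c\,\xi$, and a second cross differentiation shows that $c$ is independent of $x_0$. Write $\eta=cx_0+\eta^0$ and integrate in $x_0$. On $O$ we get
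$$
f=c\,(x_0\cdot D_{x_0}v-v)+\p_{\eta^0}v+f_0,
$$
where $c,\eta^0,f_0$ are independent of $x_0$. Put $X'=(r_1,r_2,r_3,z'')$. By Euler's identity for $v$, we can rewrite this as
\begin{equation}\label{form}
f=\p_{b(X')}v+\sum_{i=1}^3c_i(X')\,v_{(i)}+f_0(X'),\qquad b(X')\in\R^8 .
\end{equation}
By analyticity, \eqref{form} holds for all $x_0$. If $f$ has degree $\gamma$, it extends to an open cone of values of $X'$, with $b,f_0$ of degree $\gamma$ and $c_i$ of degree $\gamma+1$. We now take $x_0=\pm e_1$, replace $X'$ by $\lambda X'$, and let $\lambda\to0$.

In case (a) we have $\gamma=1-d$, and the left side stays bounded. By (P2), the terms of order $\lambda^{1-d}$ give $b=0$ and $f_0=0$. Those of order $\lambda^{2-d}$ then give $c_i=0$. Hence $f=0$ by analyticity.

In case (b), apply \eqref{form} to the profile of $w+kz\log(|X|/\sqrt\tau)$. It has degree one and agrees with the given profile on $O$. The right side of \eqref{form} has no term of order $\lambda\log\lambda$, so $k=0$. By (P2), the terms of orders $\lambda$ and $\lambda^2$ determine $b$, $f_0$ and $c_i$, as follows.
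\begin{itemize}
\item If $j_1+j_2+l\geq3$, they all vanish.
\item If $j_1+j_2+l=2$, then $b=0$, $f_0=0$, and each $c_i$ is a multiple of $r_1^{j_1}r_2^{j_2}r_3^l$.
\item If $j_1+j_2+l=1$, then $b$ and $f_0$ are constant multiples of $r_3$, and each $c_i$ is $r_3$ times a linear function of $z''$. This leaves $8+50+6=64$ constants.\qedhere
\end{itemize}
\end{proof}

By (P1), for $P\in O$ and a unit vector $\xi\in\R^6$, the range of $\p_\xi v$ near $\p_\xi v(P)$ is an embedded submanifold, parametrized by a neighborhood of $P$ in $O$. Given a normal vector $\nu$ at this point, there is a smooth function $\Gamma$ which vanishes on the submanifold and has gradient $\nu$ at the point. We use the variations \eqref{var} with $\Phi=\vartheta\Gamma^j$, where $\vartheta$ is an arbitrary smooth function supported near the point.

\begin{lemma}\label{radial}
Let $\varphi$ be an adjoint solution which is radial in $z'$ and annihilates the range of $D_\psi\cF$. Then $\varphi=0$.
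\end{lemma}
\begin{proof}
By \eqref{var}, we have $\int D\Phi(\p_\omega v)\cdot\p_\omega\varphi=0$ for $|\omega|\le2$. Take $\Phi=\vartheta\Gamma^{j+1}$ and $\omega=\xi+s\xi'$, where $\xi'=(\xi_1',\xi_2')$ lies in the $(x_1,x_2)$-space. Differentiate $j$ times at $s=0$ and use that $\vartheta$ is arbitrary. We obtain
$$
\int_{\pi^{-1}(P)}\Big(\sum_{i=1}^2(\nu\cdot v_{(i)})\,\xi_i'\cdot x_i\Big)^j\,\nu\cdot\p_\xi\varphi=0\qquad\text{for all }j\geq0\text{ and all }\xi'.
$$
By (P1), a dense set of normal vectors $\nu$ satisfies $\nu\cdot v_{(i)}\ne0$ for $i=1,2$. For these $\nu$, the powers above span all polynomials in $(x_1,x_2)$. Hence $\nu\cdot\p_\xi\varphi=0$ on $\pi^{-1}(P)$. Every mode of $\varphi$ thus has a tangential profile, and Lemma \ref{tangential}(a) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{onto}]
By Lemma \ref{radial} and averaging, $D_{(v,\psi)}\cF$ is surjective within the invariant class. Since $\cL$ is Fredholm, $\mathcal S$ is a smooth Banach manifold.

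Let $T=D_{(v,k,a)}\cF$, restricted to the maps whose average over rotations of $z'$ is zero. Thus
$$
T(w,\dot k,\dot a)=\cL\tilde w+\mathcal Q_{\dot a}v,\qquad\tilde w=w+\dot kz\log|X| .
$$
This is a Fredholm operator which splits over the modes with $l\geq1$. Its index on a mode is the number of parameters in $(\dot k,\dot a)$ which belong to that mode. For the mode of $z_j$, $j\le48$, this number is
$$
(j-1)+6\,(51-\max\{j,2\})\geq65 .
$$
For the modes with $l\geq1$ and $j_1+j_2+l=2$ it is at least $3$, with one parameter from each of $\dot a_{48},\dot a_{49},\dot a_{50}$.

The map $\dot a\mapsto\mathcal Q_{\dot a}v$ is injective. Indeed, if $\mathcal Q_{\dot a}v=0$, then (P3), applied mode by mode, gives $\sum_\beta\dot a_\beta+(p-2)\dot a_\alpha=0$ for all $\alpha\geq2$. Summing over $\alpha$ gives $\sum_\beta\dot a_\beta=0$, and then $\dot a=0$ because $p\ne2$.

Choose a point of $\mathcal S$ at which the dimension of the cokernel of $T$ is minimal. We claim that this dimension is zero. At such a point, the derivative $\dot T$ along any tangent vector of $\mathcal S$ satisfies
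\begin{equation}\label{rank}
\int_{S^{d-1}}\dot Te\cdot\varphi=0\qquad\text{for }e\in\ker T\text{ and }\varphi\in\operatorname{coker}T .
\end{equation}
Otherwise the Schur complement of the invertible part of $T$ would become nonzero, and the cokernel would become smaller.

Consider the variation \eqref{var} with $\Phi=\frac12\vartheta\Gamma^2$ and a unit vector $\xi\in\R^6$. It leaves the equation for $v$ unchanged, since $D\Phi(\p_\xi v)\equiv0$. Approximate it by invariant variations of $\psi$, and remove the small residuals with a right inverse of $D_{(v,\psi)}\cF$. This produces tangent vectors of $\mathcal S$ whose $v$-components tend to zero. Passing to the limit in \eqref{rank}, we get
$$
\int_{S^{d-1}}\vartheta(\p_\xi v)\,\big(D\Gamma(\p_\xi v)\cdot\p_\xi\tilde w\big)\big(D\Gamma(\p_\xi v)\cdot\p_\xi\varphi\big)=0 .
$$

Suppose that the cokernel contains some $\varphi\neq0$ in a mode $\cY$, and let $e$ be any element of the kernel in the same mode. Since $\vartheta$ is arbitrary, the profiles satisfy $(\nu\cdot\p_\xi\tilde w)(\nu\cdot\p_\xi\varphi)=0$ for every normal vector $\nu$. So at each $(P,\xi)\in O\times S^5$, the normal part of $\p_\xi\tilde w$ or that of $\p_\xi\varphi$ vanishes. Both normal parts are analytic on this connected set. The second does not vanish identically, by Lemma \ref{tangential}(a). Hence $\tilde w$ has a tangential profile.

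By Lemma \ref{tangential}(b) and the injectivity of $\dot a\mapsto\mathcal Q_{\dot a}v$, the kernel in this mode has dimension at most $64$, $3$ or $0$, respectively. This does not exceed the index. The cokernel in this mode is therefore zero, which is a contradiction.

So $T$ is surjective. By Lemma \ref{radial}, $D_{(v,\psi)}\cF$ covers the maps which are radial in $z'$. Thus $D\cF$ is surjective, and it has a bounded right inverse because $\cL$ is Fredholm.
\end{proof}

\section{\bf Solutions with unbounded gradient}\label{s5}
We first make two more perturbations of the regular zero given by Proposition \ref{onto}.

For $\beta\le47$, add $\varepsilon(I_\beta-I_x)$ to $a_\beta$. By Lemma \ref{graves}, the regular zero persists, with $\dot a=O(\varepsilon)$. On $E_\beta$, the new matrix $a_\beta$ has diagonal blocks $\theta I$ and $\varepsilon I$ and off-diagonal blocks of size $O(\varepsilon)$. It is therefore positive definite on $E_\beta$ for small $\varepsilon$. The same holds for $\beta\geq48$. We can then write
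\begin{equation}\label{split}
a_\beta=\sum_{\omega\in\Omega_\beta}\omega\otimes\omega ,
\end{equation}
where $\Omega_\beta$ is a basis of $E_\beta$ whose elements all have a nonzero $z_\beta$-coordinate. To do this, apply $a_\beta^{1/2}$ to a generic orthonormal basis. The vectors $\omega$ depend smoothly on $a$.

Next, replace $\mu$ by a Riemann sum, that is, by a finitely supported measure with atoms $(\xi_j,\zeta_j)\in\operatorname{supp}\mu$ and masses $\mu_j>0$. Since the weights are Lipschitz, this is a small perturbation of $\cF$ in $C^1$. We keep the notation $\cF$ for the resulting map, which again has a regular zero.

\begin{proof}[Proof of Theorem \ref{main}]
For small $\lambda>0$, put
\begin{gather*}
\Lambda=\operatorname{diag}(\lambda^{-1},\dots,\lambda^{-50}),\qquad\delta=\lambda^{51},\\
J=k\Lambda^{-1}-(k\Lambda^{-1})^T,\qquad A=J-\delta I,\qquad A'=J-(p-1)\delta I .
\end{gather*}
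As $\lambda\to0$, the matrices $A$ and $A'$ tend to zero, and $A\Lambda$ and $A'\Lambda$ tend to $k$. The matrix $|X|^A=\exp(A\log|X|)$ is $|X|^{-\delta}$ times a rotation. We look for a solution of the form
$$
U(X)=|X|^A\left(\Lambda z+v(X)\right),\qquad v\in\cH_1 .
$$
For $\omega=(\omega_x,\omega_z)$, we have $\p_\omega U=|X|^AZ_\omega$, where
$$
Z_\omega=\Lambda\omega_z+W_\omega,\qquad W_\omega=\p_\omega v+\frac{\omega\cdot X}{|X|^2}A(\Lambda z+v).
$$
Consequently $\sum_\omega c_\omega\p_\omega(|\p_\omega U|^{p-2}\p_\omega U)=|X|^{A'}\cF_\lambda$, with
$$
\cF_\lambda=\sum_\omega c_\omega\Big(\p_\omega+\frac{\omega\cdot X}{|X|^2}A'\Big)\left(|Z_\omega|^{p-2}Z_\omega\right)\in\cH_{-1}.
$$
We use two families of directions and positive weights:
\begin{itemize}
\item $\omega\in\Omega_\beta$, $1\le\beta\le50$, with $c_\omega=|\Lambda\omega_z|^{2-p}$;
\item $\omega=(\xi_j,\Lambda^{-1}\zeta_j)$, with $c_\omega=\psi(\xi_j,\zeta_j)\mu_j$.
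\end{itemize}
We claim that $\cF_\lambda\to\cF$ in $C^1$, as a function of $(v,k,a,\psi)$, near the regular zero.

In the second family, $\omega\to(\xi_j,0)$ and $Z_\omega\to\zeta_j+\p_{\xi_j}\tilde v$, which stays away from zero. These terms converge to the integral in \eqref{red}.

For $\omega\in\Omega_\beta$, we have $|\Lambda\omega_z|\to\infty$ and $\Lambda\omega_z/|\Lambda\omega_z|\to\pm e_\beta$. Also
$$
W_\omega\to W^0_\omega:=\p_\omega v+\frac{\omega\cdot X}{|X|^2}\,kz=\p_\omega\tilde v-k\omega_z\log|X| .
$$
Taylor's formula gives
$$
c_\omega|Z_\omega|^{p-2}Z_\omega-\Lambda\omega_z\to W_\omega^0+(p-2)(W^0_\omega)^\beta e_\beta ,
$$
and the convergence includes derivatives in $W_\omega$ and in $\omega$. The constant $\Lambda\omega_z$ contributes $(\omega\cdot X)|X|^{-2}k\omega_z$ to the limit of $\cF_\lambda$. Since $k$ is strictly upper triangular and $\omega\in E_\beta$, we have $(k\omega_z)^\beta=0$. The term belonging to $\omega$ therefore converges to
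$$
\p_\omega^2\tilde v+(p-2)\,\p_\omega^2\tilde v^\beta\,e_\beta .
$$
By \eqref{split}, these limits add up to $\mathcal Q_a\tilde v$. This proves the claim.

By Lemma \ref{graves}, $\cF_\lambda$ has a zero for every sufficiently small $\lambda$. Let $b_1,\dots,b_{n_0}$ be the vectors $c_\omega^{1/p}\omega$. They span $\R^d$, and their number does not depend on $\lambda$. The map $U$ solves \eqref{dir} in $\R^d\setminus\{0\}$. No $Z_\omega$ vanishes, so each $|\p_{b_i}U|$ is comparable to $|X|^{-\delta}$, and $U$ is smooth away from the origin. For $\delta p<1$, we have $U\in W^{1,p}_{\rm loc}$, and a cutoff argument shows that \eqref{dir} holds weakly across the origin.

For $n\geq n_0$, define the surjection $B:\R^n\to\R^d$ by $Be_i=b_i$ for $i\le n_0$ and $Be_i=0$ otherwise. Put $u=U\circ B$, with zero components added if $N>50$. Then $D_iu=(\p_{Be_i}U)\circ B$. By Fubini's theorem, $u$ is a weak solution to \eqref{ortho}. It satisfies \eqref{rate} with $Z=\ker B$.
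\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $U$, $A$, $\delta$ and $B$ be constructed as above, for the exponent $q$. Use the coordinates $s=-\log|X|$ and $X/|X|$ on the half cylinder $[0,\infty)\times S^{d-1}$. We look for $u=\widetilde U\circ B$ with
$$
\widetilde U=M\left(U+|X|\,|X|^A\,w\right),
$$
where $M$ is a large constant and $w$ is a small function on the half cylinder. After division by the factor multiplying the $q$-phase, the stationary form of \eqref{dp} becomes
\begin{equation}\label{cyl}
\mathcal N_q(w)+a^{-1}M^{p-q}e^{-\delta(q-p)s}\mathcal N_p(w)=0 .
\end{equation}
Here $\mathcal N_q$ and $\mathcal N_p$ are quasilinear operators of second order which are invariant under translations in $s$. They are smooth near $w=0$, because no $\p_{b_i}U$ vanishes. Moreover, $\mathcal N_q(0)=0$ and $D\mathcal N_q(0)$ is strongly elliptic.

We use the following theorem \cite{MP,LM}. A translation invariant elliptic system of second order on $\R\times S^{d-1}$ is an isomorphism from $e^{-\gamma s}C^{2,1/2}$ onto $e^{-\gamma s}C^{0,1/2}$ for all real $\gamma$ outside a discrete set. Choose such a $\gamma\in(0,\delta(q-p))$. By extension and restriction, $D\mathcal N_q(0)$ has a bounded right inverse in these spaces on the half cylinder. The second term of \eqref{cyl} tends to zero in $C^1$ as $M\to\infty$. By Lemma \ref{graves}, equation \eqref{cyl} has a small solution for large $M$.

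Then $\widetilde U$ is bounded and $|D\widetilde U|$ is comparable to $|X|^{-\delta}$ in the unit ball. As before, $u$ is a weak solution of class $W^{1,q}$ in a ball about the origin. The rescaling $u(rx)/r$ preserves the stationary system and gives a solution in $B_1$.
\end{proof}

\end{document}
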